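\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}

\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\om}{\omega}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bA}{{\mathbb A}}
\newcommand{\bs}{{\bf s}}
\newcommand{\bd}{{\bf d}}
\newcommand{\one}{{\bf 1}}
\newcommand{\msl}{\mathfrak{sl}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fr}{{\mathfrak r}}
\newcommand{\G}{{\mathfrak G}}
\newcommand{\Fl}{{\mathcal F}}
\newcommand{\cA}{{\mathcal A}}
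\newcommand{\cR}{{\mathcal R}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Proj}{\operatorname{Proj}}

\begin{document}

\title[Graph closures for PBW degenerate flags]
{Graph closures for PBW degenerate flags: elementary proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of Feigin's theorems on the graph closure of the birational
map from a projective space to a PBW degenerate flag variety. The fibers over
the flag variety are found by one induction in linear algebra. The Minkowski
property of the associated polytopes is proved by sorting integers into residue
classes. The monomial bases, the coordinate ring and the toric degeneration then
come from a bound on the degree of a minor along a line.
\end{abstract}

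\maketitle

\section*{Introduction}
The open cell of a Grassmannian makes it birational to a projective space. The
graph of this birational map was investigated in \cite{BSS,Fe24}, and Feigin
\cite{Fe25} carried the theory over to PBW degenerate flag varieties (see
\cite{Fe26,K} for related later constructions). The purpose of this note is to
give simpler proofs of the three main theorems of \cite{Fe25}. We recall them in
turn and explain what changes in each proof.

Let $Q$ be the quiver $1\to 2\to\dots\to n-1$. Let $P$ and $I$ be the sums of
its indecomposable projective and of its indecomposable injective complex
representations. The degenerate flag variety $\Fl^a_n$ is the variety of
subrepresentations $U\subset P\oplus I$ with the dimension vector of $P$
\cite{CFR}. Its open cell consists of the graphs $\Gamma_f$ of the homomorphisms
$f:P\to I$. We are interested in the variety
\[
\G(n)=\overline{\{([1:f],\Gamma_f)\}}\subset
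\bP(\bC\oplus\Hom_Q(P,I))\times\Fl^a_n
\]
and in its projection $\varphi:\G(n)\to\Fl^a_n$. For $U\in\Fl_n^a$ put
$N_I=U\cap I$ and let $N_P$ be the projection of $U$ to $P$; then
$U\simeq N_P\oplus N_I$.

\begin{theoremA}\label{A}
The map $\varphi$ is an isomorphism over the open cell. For every other point $U$
one has $\varphi^{-1}(U)\simeq\bP\Hom_Q(P/N_P,N_I)$.
\end{theoremA}

In \cite{Fe25} the fibers are first computed at the torus fixed points, using
Pl\"ucker type relations from \cite{Fe24}. They are then transported along the
orbits of the degenerate group $SL_n^a$. We treat all points at once. If
$f:P/N_P\to N_I$ is invertible, then $U$ is, up to a translation, the limit of
the graphs $\Gamma_{tf}$. If not, there is a nonzero map from its cokernel to its
kernel, and this map deforms $U$ to points with smaller $N_I$. The second case
also supplies a step that is missing in the arXiv version of \cite{Fe25} (see
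Example \ref{ex}). The splitting of $U$ and the use of the positivity of the Euler
form are taken from \cite{CFR}, but no geometric result about $\Fl_n^a$ is needed,
not even its irreducibility.

The second theorem concerns polytopes $X_{\la,M}$, where $\la$ is a dominant
integral weight of $\msl_n$ and $M\in\bZ_{\ge0}$, and their sets of lattice points
$S_{\la,M}$. The definition is recalled in \eqref{eq:X}.

\begin{theoremA}\label{B}
The equalities $S_{\la,M}+S_{\la',M'}=S_{\la+\la',M+M'}$ and
$X_{\la,M}+X_{\la',M'}=X_{\la+\la',M+M'}$ hold for all $\la,\la',M,M'$.
\end{theoremA}

Following Feigin and Samotij \cite[Appendix]{Fe24}, we lower $M$ by subtracting a
unit vector. In \cite{Fe25} this vector is found by rewriting the inequalities in
terms of families of chains and analyzing a dual linear program. Here it comes
from the observation that $r+1$ subsets with no common element can be regrouped
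into $r$ subsets without increasing the total width. The regrouping combines
Stanley's transfer map \cite{Stan,ABS} with McNaughton's wrap-around rule from
scheduling \cite{McN}. (For $\la=m\om_d$ the resulting Theorem \ref{thm:dec} is a
form of the Greene--Kleitman theorem \cite{GK}, which we do not use.)

The third theorem involves the cyclic modules $L^a_{\la,M}$ with cyclic vectors
$\ell_{\la,M}$, recalled in Section \ref{sec:repth}.

\begin{theoremA}\label{C}
The module $L^a_{\la,M}$ has the basis $\{f^\bs\ell_{\la,M}:\bs\in S_{\la,M}\}$,
and $\bigoplus_{\la,M}(L^a_{\la,M})^*$ is the multihomogeneous coordinate ring of
$\G(n)$. For regular $\la$ and $M>0$, the toric variety of $X_{\la,M}$ is a flat
degeneration of $\G(n)$.
\end{theoremA}

Linear independence follows from Theorem \ref{B} by the usual argument with
leading terms \cite{FFL2,Ma,BSS}. The harder half is the spanning property, which
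\cite{Fe25} obtains by rewriting monomials with the help of relations in the
module. We deduce it from the fact that a minor of $z+ty$ has degree at most
$\rk y$ in $t$. The matrices $y$ that we use are degenerating sums of matrices of
rank one, an idea borrowed from the theory of secant varieties \cite{SS,Dr}. The
case $M=0$, which is the basis theorem of \cite{FFL1}, is reproved along the way.
The presentation of $L^a_{\la,M}$ by relations, a further result of \cite{Fe25},
is neither used nor reproved.

Apart from textbook facts we quote two results, both only for Theorem \ref{C}:
Gelfand--Tsetlin patterns count $\dim L_\la$, and an algebra with a finite SAGBI
basis degenerates to its initial algebra.

Section \ref{sec:comb} contains the proof of Theorem \ref{B}, and Section
\ref{sec:repth} constructs the bases. In Section \ref{sec:geom} we prove Theorem
\ref{A}, independently of the earlier sections, and then finish Theorem \ref{C}.
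Section \ref{sec:partial} covers partial flag varieties.

\section{Combinatorics}\label{sec:comb}
We write $[n]=\{1,\dots,n\}$, and $(a,b]$ denotes the set of integers $k$ with
$a<k\le b$. Throughout, $\la=\sum_{d=1}^{n-1}m_d\om_d$ with $m_d\in\bZ_{\ge0}$,
and $\mu_j=m_1+\dots+m_{j-1}$ for $j\in[n]$.

\subsection{Polytopes}
Let $\Pi=\{(i,j):1\le j<i\le n\}$, ordered componentwise, and let
$\Pi_d=\{(i,j)\in\Pi:j\le d<i\}$. For $A\subset\Pi$ let $w_d(A)$ be the largest
size of an antichain in $A\cap\Pi_d$, and let $\one_A$ be the indicator vector of
$A$. Put $w_\la(A)=\sum_d m_dw_d(A)$ and $x(A)=\sum_{\al\in A}x_\al$. The polytopes
of \cite{Fe25} are
\begin{equation}\label{eq:X}
X_{\la,M}=\{x\in\bR_{\ge0}^\Pi:\ x(A)\le M+w_\la(A)\text{ for all }A\subset\Pi\},
\end{equation}
and $S_{\la,M}=X_{\la,M}\cap\bZ^\Pi$.

We also use a second order on $\Pi$:
\[
(i,j)\prec(i',j')\quad\text{if}\quad i>i'\text{ and }j<j'.
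\]
Two distinct elements are comparable in exactly one of the two orders. The words
chain and antichain, used alone, refer to the first order. Thus the antichains are
the $\prec$-chains. Note that a $\prec$-chain whose last element is in $\Pi_d$
lies entirely in $\Pi_d$.

For $d\in[n-1]$ let $\cA_d$ be the set of indicator vectors of antichains in
$\Pi_d$, the empty one included. Let $\cA_0\subset\bZ^\Pi$ consist of zero and the
unit vectors. We write $m*\cA$ for the Minkowski sum of $m$ copies of $\cA$, with
$0*\cA=\{0\}$. It is immediate from \eqref{eq:X} that
\begin{equation}\label{eq:easy}
M*\cA_0+m_1*\cA_1+\dots+m_{n-1}*\cA_{n-1}\subset S_{\la,M}.
\end{equation}
We will show that this is an equality. The case $M=0$ is known
\cite{FFL1,ABS}; we include the short argument.

\begin{lem}\label{lem:zero}
For $x\in\bZ_{\ge0}^\Pi$ the following are equivalent:
\begin{enumerate}
\item $x\in S_{\la,0}$;
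\item there are sets $J_{(i,j)}\subset(\mu_j,\mu_i]$ such that $|J_\al|=x_\al$ and
$J_\al\cap J_\be=\emptyset$ whenever $\al<\be$;
\item $x\in m_1*\cA_1+\dots+m_{n-1}*\cA_{n-1}$.
\end{enumerate}
\end{lem}
\begin{proof}
Assume (1). For $\al=(i,j)$ let $h_\al$ be the maximum of $\mu_{j'}+x(C)$ over the
chains $C$ ending at $\al$, where $(i',j')$ is the first element of $C$. Such a
chain meets $\Pi_d$ only if $j'\le d<i$, so $x(C)\le\mu_i-\mu_{j'}$. Hence
$\mu_j+x_\al\le h_\al\le\mu_i$. Moreover, $h_\al+x_\be\le h_\be$ for $\al<\be$. So
the intervals $J_\al=(h_\al-x_\al,h_\al]$ satisfy (2).

Assume (2). For each of the $m_d$ integers $k\in(\mu_d,\mu_{d+1}]$, the set
$\{\al:k\in J_\al\}$ is an antichain in $\Pi_d$. The indicator vectors of all these
sets add up to $x$, which gives (3). Finally, (3) implies (1) by \eqref{eq:easy}.
\end{proof}

\subsection{Regrouping}
We now apply the same interval construction to the second order.

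\begin{lem}\label{lem:regroup}
Let $r\ge1$ and let $A_0,\dots,A_r\subset\Pi$ have no common element. Then there
are $B_1,\dots,B_r\subset\Pi$ such that
\[
\sum_{k=1}^r\one_{B_k}=\sum_{a=0}^r\one_{A_a}\qquad\text{and}\qquad
\sum_{k=1}^r w_d(B_k)\le\sum_{a=0}^r w_d(A_a)\ \text{ for all }d.
\]
\end{lem}
\begin{proof}
Put $c=\sum_a\one_{A_a}$ and $W_d=\sum_a w_d(A_a)$. Let $h_\al$ be the maximum of
$c(T)$ over the $\prec$-chains $T$ ending at $\al$. The intervals
$J_\al=(h_\al-c_\al,h_\al]$ are pairwise disjoint along any $\prec$-chain. If
$\al\in\Pi_d$, then every such $T$ is an antichain in $\Pi_d$. Thus
$c(T)=\sum_a|T\cap A_a|\le W_d$, and $J_\al\subset(0,W_d]$.

Let $B_k$ consist of those $\al$ for which $J_\al$ contains an integer congruent to
$k$ modulo $r$. Since $c_\al\le r$, each $\al$ lies in exactly $c_\al$ of these
sets. The elements of an antichain in $B_k\cap\Pi_d$ have disjoint intervals, so
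$w_d(B_k)$ is at most the number of integers in $(0,W_d]$ congruent to $k$. Now sum
over $k$.
\end{proof}

\begin{thm}\label{thm:dec}
One has $S_{\la,M}=M*\cA_0+m_1*\cA_1+\dots+m_{n-1}*\cA_{n-1}$.
\end{thm}
\begin{proof}
By \eqref{eq:easy} and Lemma \ref{lem:zero}, it is enough to show that for $M\ge1$
every $x\in S_{\la,M}$ lies in $S_{\la,M-1}+\cA_0$. As $w_\la$ is monotone, only
subsets of the support of $x$ matter in \eqref{eq:X}. Call such a subset $A$ tight
if $x(A)-w_\la(A)=M$. If there are no tight sets, then $x\in S_{\la,M-1}$.

Otherwise list all the tight sets as $A_0,\dots,A_r$, with a repetition if needed
to have $r\ge1$. If they had no common element, Lemma \ref{lem:regroup} would give
\[
(r+1)M=\sum_{a=0}^r\bigl(x(A_a)-w_\la(A_a)\bigr)
\le\sum_{k=1}^r\bigl(x(B_k)-w_\la(B_k)\bigr)\le rM,
\]
which is absurd. So some $\al$ belongs to every tight set, and then
$x-\one_{\{\al\}}\in S_{\la,M-1}$.
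\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
The first equality is immediate from Theorem \ref{thm:dec}. A vertex $x$ of
$X_{\la,M}$ is rational, so $kx\in S_{k\la,kM}=k*S_{\la,M}$ for some $k\ge1$. Hence
$X_{\la,M}$ is the convex hull of $S_{\la,M}$, and the second equality follows from
the first by taking convex hulls.
\end{proof}

\section{Representation theory}\label{sec:repth}
Let $\fn_-$ be the space of strictly lower triangular $n\times n$ matrices. It has
the basis $f_\al=E_{i,j}$, $\al=(i,j)\in\Pi$, and we denote the corresponding
coordinates by $z_\al$. For $z\in\fn_-$ let $z^{(d)}$ be the block formed by the
entries in $\Pi_d$. Let $D_d\subset\bC[z]$ be the span of all minors of $z^{(d)}$,
including the empty minor $1$, and let $D_0$ be the space of polynomials of degree
at most one. We will identify the dual of $L^a_{\la,M}$ with the span of products
\[
R_{\la,M}=D_0^M D_1^{m_1}\cdots D_{n-1}^{m_{n-1}}\subset\bC[z].
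\]
Since a determinant is multilinear in its columns, a minor of $z^{(d)}+ty^{(d)}$
has degree at most $\rk y^{(d)}$ in $t$. Therefore
\begin{equation}\label{eq:deg}
\deg_t g(z+ty)\le M+\sum_{d=1}^{n-1}m_d\rk y^{(d)}
\qquad(g\in R_{\la,M},\ z,y\in\fn_-).
\end{equation}

\subsection{Leading monomials}
Fix positive real numbers $\gamma_{i,j}$, $i,j\in[n]$, linearly independent over
$\mathbb Q$, such that
\begin{equation}\label{eq:monge}
\gamma_{i+1,j}-\gamma_{i,j}\ \text{ is strictly decreasing in } j.
\end{equation}
A small generic perturbation of $n^2+1-ij$ will do. Order the monomials $z^\bs$ by
their weights $\gamma\cdot\bs=\sum_\al\gamma_\al s_\al$, which are pairwise
distinct. The leading monomial of a polynomial is its heaviest one. By
\eqref{eq:monge} we have
$\gamma_{i',j}+\gamma_{i,j'}>\gamma_{i,j}+\gamma_{i',j'}$ for $i<i'$, $j<j'$, so the
leading monomial of a minor is its antidiagonal. Thus, for $0\le d<n$, every vector
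of $\cA_d$ is the leading exponent of an element of $D_d$.

\begin{lem}\label{lem:rank}
For every $A\subset\Pi$ there are matrices $y(\tau)\in\fn_-$, $\tau>0$, such that
$\rk y(\tau)^{(d)}\le w_d(A)$ for all $d$, and the limits
\[
\bar y_\al=\lim_{\tau\to\infty}\tau^{-\gamma_\al}y(\tau)_\al,\qquad\al\in\Pi,
\]
exist, are nonnegative, and are positive for $\al\in A$.
\end{lem}
\begin{proof}
Suppose first that $A$ is a chain. We construct real numbers $a_i,b_j$ such that
$a_i+b_j\le\gamma_{i,j}$ for all $i,j$, with equality on $A$. (These are the
classical potentials of a Monge matrix, cf.\ \cite{H}.) Let $k_i$ be the largest
column index of an element of $A$ in the first $i$ rows, or $1$ if there is no such
element. Put
\[
a_1=0,\qquad a_{i+1}-a_i=\gamma_{i+1,k_i}-\gamma_{i,k_i},\qquad
b_j=\min_i(\gamma_{i,j}-a_i).
\]
If $(i_0,j)\in A$, then $k_i\le j$ for $i<i_0$ and $k_i\ge j$ for $i\ge i_0$. By
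\eqref{eq:monge} the sequence $\gamma_{i,j}-a_i$ weakly decreases until $i=i_0$ and
weakly increases afterwards. So $a_{i_0}+b_j=\gamma_{i_0,j}$, as required.

For $(i,j)\in\Pi$ set $y(\tau)_{i,j}=\tau^{a_i+b_j}$ if $A$ meets each of
$\Pi_j,\dots,\Pi_{i-1}$, and $y(\tau)_{i,j}=0$ otherwise. Every $\bar y_\al$ is $0$
or $1$, and it is $1$ on $A$. If $A$ misses $\Pi_d$, then $y(\tau)^{(d)}=0$. In any
case $y(\tau)^{(d)}$ is a column times a row, because for $j\le d<i$ the condition
above is the conjunction of a condition on $j$ ($A$ meets $\Pi_j,\dots,\Pi_d$) and a
condition on $i$ ($A$ meets $\Pi_d,\dots,\Pi_{i-1}$). This settles the case of a
chain.

For general $A$ we use Mirsky's partition \cite{Mi}. Let $C_k$ be the set of
$\al\in A$ such that the longest $\prec$-chain in $A$ ending at $\al$ has $k$
elements. Each $C_k$ is a chain, and it meets $\Pi_d$ only if $k\le w_d(A)$. So the
sum of the matrices constructed for the chains $C_k$ has the required properties.
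\end{proof}

\begin{prop}\label{prop:lead}
The set of leading exponents of the nonzero elements of $R_{\la,M}$ is $S_{\la,M}$.
In particular, $\dim R_{\la,M}=|S_{\la,M}|$.
\end{prop}
\begin{proof}
Leading exponents add under multiplication, so by Theorem \ref{thm:dec} every point
of $S_{\la,M}$ occurs. Conversely, let $g\in R_{\la,M}$ have leading term $z^\bs$
and let $A\subset\Pi$. Take $y(\tau)$ from Lemma \ref{lem:rank} and put
$z(\tau)=\sum_\al\tau^{\gamma_\al}f_\al$. Then, coefficientwise in $t$,
\[
\lim_{\tau\to\infty}\tau^{-\gamma\cdot\bs}\,g\bigl(z(\tau)+ty(\tau)\bigr)
=\prod_{\al\in\Pi}(1+t\bar y_\al)^{s_\al}.
\]
By \eqref{eq:deg} the left side has degree at most $M+w_\la(A)$, while the right
side has degree at least $\bs(A)$. Hence $\bs\in S_{\la,M}$.
\end{proof}

\subsection{Monomial bases}
Let $\fn_-^a$ be the space $\fn_-$ with the zero bracket. We consider
finite-dimensional $\fn_-^a$-modules $W$ with nilpotent action and a fixed cyclic
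vector $u$. For two of them, $W\odot W'$ denotes the submodule of $W\otimes W'$
generated by $u\otimes u'$.

Let $L_\la$ be the irreducible $\msl_n$-module of highest weight $\la$, with highest
weight vector $\ell_\la$. It is filtered by the subspaces
$\mathrm U(\fn_-)_{\le k}\ell_\la$, and the associated graded space $L_\la^a$ is a
cyclic $\fn_-^a$-module. Let $V=\bC v\oplus\fn_-^a$ be the module in which $f_\al$
sends $v$ to $f_\al$ and kills the second summand. The modules of \cite{Fe25} are
\[
L^a_{\la,M}=L^a_\la\odot V^{\odot M},\qquad
\ell_{\la,M}=\ell_\la\otimes v^{\otimes M}.
\]

Write $f^\bs=\prod_\al f_\al^{s_\al}$ and $\bs!=\prod_\al s_\al!$. Let
$\cR(W)\subset\bC[z]$ be the space of matrix coefficients
\begin{equation}\label{eq:coef}
\xi(\exp(z)u)=\sum_\bs\xi(f^\bs u)\,\frac{z^\bs}{\bs!},\qquad\xi\in W^*.
\end{equation}
Since $u$ is cyclic, $W^*\simeq\cR(W)$. Clearly $\cR(W\odot W')=\cR(W)\cR(W')$ and
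$\cR(V)=D_0$. Let $\ell_1,\dots,\ell_n$ be the standard basis of $\bC^n$. The degree
of a wedge monomial in $L^a_{\om_d}\simeq\Lambda^d\bC^n$ is the number of its
factors $\ell_i$ with $i>d$. Hence $z$ acts on $L^a_{\om_d}$ through the block
$z^{(d)}$, and
\[
\exp(z)\ell_{\om_d}=\bigwedge_{j\le d}\Bigl(\ell_j+\sum_{i>d}z_{i,j}\ell_i\Bigr).
\]
Thus $\cR(L^a_{\om_d})=D_d$.

\begin{lem}\label{lem:dual}
One has $(L^a_{\la,M})^*\simeq\cR(L^a_{\la,M})=R_{\la,M}$.
\end{lem}
\begin{proof}
The embedding $L_\la\subset\bigotimes_d L_{\om_d}^{\otimes m_d}$ respects the
filtrations, so it induces a surjection
$L^a_\la\to\bigodot_d(L^a_{\om_d})^{\odot m_d}$. It suffices to show that this is
an isomorphism. The space of matrix coefficients of the target is $R_{\la,0}$, so by
Proposition \ref{prop:lead} we only need $\dim L_\la\le|S_{\la,0}|$.

This follows from the transfer map of \cite{Stan,ABS}. By \cite{GT}, $\dim L_\la$ is
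the number of Gelfand--Tsetlin patterns, that is, of order preserving maps
$h:\{(i,j):1\le j\le i\le n\}\to\bZ$ with $h_{(i,i)}=\mu_i$. For $\al\in\Pi$ put
$J_\al=(\max_{\be<\al}h_\be,\,h_\al]$ and $x_\al=|J_\al|$. These intervals satisfy
condition (2) of Lemma \ref{lem:zero}, so $x\in S_{\la,0}$. The pattern $h$ is
recovered from $x$ recursively.
\end{proof}

\begin{thm}\label{thm:basis}
The set $\{f^\bs\ell_{\la,M}:\bs\in S_{\la,M}\}$ is a basis of $L^a_{\la,M}$.
\end{thm}
\begin{proof}
By Proposition \ref{prop:lead} and Lemma \ref{lem:dual}, the dual space has a basis
$\xi_\bs$, $\bs\in S_{\la,M}$, such that the polynomial \eqref{eq:coef} attached to
$\xi_\bs$ has leading monomial $z^\bs$. The square matrix
$\bigl(\xi_\bs(f^{\bs'}\ell_{\la,M})\bigr)_{\bs,\bs'\in S_{\la,M}}$ is then
triangular with nonzero diagonal.
\end{proof}

\section{Geometry}\label{sec:geom}

\subsection{Degenerate flag varieties}
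Let $\pr_i$ be the coordinate projection of $\bC^n$ that kills the basis vector
$\ell_i$. A point of $\Fl_n^a$ is a sequence of subspaces $U_d\subset\bC^n$,
$d\in[n-1]$, with $\dim U_d=d$ and $\pr_{d+1}U_d\subset U_{d+1}$. The representation
of $Q$ with spaces $\bC^n$ and maps $\pr_{d+1}$ is the direct sum of $P$ and $I$,
where
\[
P_d=\mathrm{span}(\ell_1,\dots,\ell_d),\qquad
I_d=\mathrm{span}(\ell_{d+1},\dots,\ell_n).
\]
This gives the description of $\Fl_n^a$ from the introduction. Recall that a
representation of $Q$ is projective if and only if all its maps are injective, and
injective if and only if all its maps are surjective.

A homomorphism $P\to I$ is a collection of matrices $P_d\to I_d$ that agree in their
common entries. So $z\mapsto(z^{(d)})_d$ identifies $\fn_-$ with $\Hom_Q(P,I)$, and
$z\mapsto\Gamma_z$ is the standard parametrization of the open cell.

We need one fact about $Q$, the positivity of its Euler form.

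\begin{lem}\label{lem:hom}
If two nonzero representations $X,Y$ of $Q$ have the same dimension vector $e$, then
$\Hom_Q(X,Y)\ne0$.
\end{lem}
\begin{proof}
This space is given by $\sum_d e_de_{d+1}$ homogeneous linear equations in
$\sum_d e_d^2$ unknowns. With $e_0=e_n=0$, the second number exceeds the first by
$\frac12\sum_{d=0}^{n-1}(e_d-e_{d+1})^2>0$.
\end{proof}

\subsection{The graph closure}
Formulas involving elements $p\in P$ and $q\in I$ are understood vertex by vertex.

\begin{thm}\label{thm:geom}
The variety $\G(n)$ consists of the points $([1:f],\Gamma_f)$ and of the points
$([0:f],U)$ such that
\begin{equation}\label{eq:inc}
\im f\subset U\subset\ker f\oplus I.
\end{equation}
\end{thm}
\begin{proof}
The following conditions on a point $([c:f],U)$ are closed:
\[
(cp,f(p))\in U\ \text{ for all }p\in P,\qquad f(p)=cq\ \text{ for all }(p,q)\in U.
\]
They hold at the points $([1:f],\Gamma_f)$, hence on all of $\G(n)$. For $c=1$ they
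force $U=\Gamma_f$, and for $c=0$ they become \eqref{eq:inc}.

Conversely, fix $f\ne0$ and let $U\in\Fl_n^a$ satisfy \eqref{eq:inc}, that is,
$\im f\subset N_I$ and $N_P\subset\ker f$. We prove that $([0:f],U)\in\G(n)$ by
induction on the total dimension of $N_I=U\cap I$.

We may assume that $U=N_P\oplus N_I$. Indeed, $N_P\subset P$ is projective, so the
surjection $U\to N_P$ has a section $p\mapsto(p,g(p))$. Since $I$ is injective, $g$
extends to $P$. The automorphism $(p,q)\mapsto(p,q-g(p))$ takes $U$ to
$N_P\oplus N_I$ and each $\Gamma_z$ to $\Gamma_{z-g}$. Combined with
$[c:z]\mapsto[c:z-cg]$, which fixes $[0:f]$, it therefore preserves $\G(n)$.

Both $U=N_P\oplus N_I$ and $\ker f\oplus\im f$ have the dimension vector of $P$.
Hence
\[
X=N_I/\im f\qquad\text{and}\qquad Y=\ker f/N_P
\]
have the same dimension vector.

If $X=Y=0$, then $U=\ker f\oplus\im f$. At each vertex $\Gamma_{tf}$ is spanned by
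$\ker f$ and by the vectors $(t^{-1}p,f(p))$, with $p$ in a fixed complement of
$\ker f$. So $([1:tf],\Gamma_{tf})$ tends to $([0:f],U)$ as $t\to\infty$.

Otherwise Lemma \ref{lem:hom} provides a nonzero homomorphism $\theta:X\to Y$.
Denoting classes in $X$ and $Y$ by a bar, put
\[
U(t)=\{(p,q)\in\ker f\oplus N_I:\ \bar p=t\,\theta(\bar q)\},\qquad t\in\bC.
\]
This is the kernel of a surjection onto $Y$ that depends polynomially on $t$. So
$t\mapsto U(t)$ is a curve in $\Fl_n^a$ with $U(0)=U$, and every $U(t)$ satisfies
\eqref{eq:inc}. For $t\ne0$ the intersection
$U(t)\cap I=\{q\in N_I:\theta(\bar q)=0\}$ is strictly smaller than $N_I$, so
$([0:f],U(t))\in\G(n)$ by induction. Since $\G(n)$ is closed, the same holds for
$t=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Condition \eqref{eq:inc} says precisely that $f$ lies in the subspace
$\Hom_Q(P/N_P,N_I)$ of $\Hom_Q(P,I)$. If $U$ is not a graph, the fiber is therefore
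the projectivization of this subspace. If $U$ is a graph, the subspace is zero, so
$\Gamma_f\mapsto([1:f],\Gamma_f)$ is inverse to $\varphi$ over the open cell.
\end{proof}

\begin{example}\label{ex}
Let $n=3$, $U_1=\mathrm{span}(\ell_3)$ and $U_2=\mathrm{span}(\ell_1,\ell_3)$. Then
$N_I$ is indecomposable, $P/N_P$ is the sum of the two simple representations, and
$\Hom_Q(P/N_P,N_I)=\bC E_{3,2}$ contains no isomorphism. The computation of the
fibers at torus fixed points in the arXiv version of \cite[Section 3]{Fe25} treats
the isomorphisms and then passes to the closure, so it does not reach this point.
The curves $U(t)$ deal with such cases.
\end{example}

\begin{rem}\label{rem:dynkin}
The proof applies without change to any projective representation $P$ and any
injective representation $I$ of any Dynkin quiver. There, too, subrepresentations of
projectives are projective and the Euler form is positive definite.
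\end{rem}

\subsection{Coordinate rings and degenerations}
The two corollaries below, together with Theorem \ref{thm:basis}, make up Theorem
\ref{C}.

\begin{cor}\label{cor:ring}
The multihomogeneous coordinate ring of
$\G(n)\subset\bP(V)\times\prod_d\bP(\Lambda^d\bC^n)$ is
$\bigoplus_{\la,M}R_{\la,M}\simeq\bigoplus_{\la,M}(L^a_{\la,M})^*$.
\end{cor}
\begin{proof}
The coordinates of $[1:z]$ span $D_0$, and the Pl\"ucker coordinates of
$(\Gamma_z)_d$ span $D_d$. A multihomogeneous polynomial vanishes on $\G(n)$ exactly
when it becomes zero after substituting these coordinates. So the component of
multidegree $(M,m_1,\dots,m_{n-1})$ is $R_{\la,M}$, and Lemma \ref{lem:dual} applies.
By \eqref{eq:coef}, the multiplication is dual to the inclusions
$L^a_{\la,M}\odot L^a_{\la',M'}\subset L^a_{\la,M}\otimes L^a_{\la',M'}$.
\end{proof}

\begin{cor}\label{cor:toric}
If $M$ and all $m_d$ are positive, then $\G(n)$ degenerates flatly to the toric
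variety of $X_{\la,M}$.
\end{cor}
\begin{proof}
We use the standard SAGBI degeneration (\cite[Chapter 11]{Stu},
\cite[Section 2]{CHV}). Let $R\subset\bC[z,t]$ be a subalgebra graded by the degree
in $t$, with $R_0=\bC$, and let $\mathrm{in}\,R$ be the span of the leading
monomials of its homogeneous elements. If $\mathrm{in}\,R$ is generated by finitely
many monomials of degree one, then there is a flat projective family over $\bA^1$
with fiber $\Proj(\mathrm{in}\,R)$ at zero and $\Proj R$ elsewhere.

Take $R=\bigoplus_{k\ge0}R_{k\la,kM}\,t^k$. By Corollary \ref{cor:ring} this is the
coordinate ring of $\G(n)$ in a Segre--Veronese embedding. By Proposition
\ref{prop:lead}, $\mathrm{in}\,R$ is spanned by the monomials $z^\bs t^k$ with
$\bs\in kX_{\la,M}\cap\bZ^\Pi$, so $\Proj(\mathrm{in}\,R)$ is the toric variety of
$X_{\la,M}$. By Theorem \ref{B}, $\mathrm{in}\,R$ is generated in degree one.
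\end{proof}

\section{Parabolic case}\label{sec:partial}
Fix a nonempty set $\bd\subset[n-1]$ and assume that $m_d=0$ for $d\notin\bd$. Put
$\Pi_\bd=\bigcup_{d\in\bd}\Pi_d$ and let $\fr_\bd\subset\fn_-$ be the span of the
$f_\al$ with $\al\in\Pi_\bd$. The parabolic objects $X_{\bd,\la,M}$,
$S_{\bd,\la,M}$, $L^a_{\bd,\la,M}$ and $\G(\bd,n)$ of \cite[Section 4]{Fe25} arise
when one replaces $\Pi$ by $\Pi_\bd$ and $\fn_-$ by $\fr_\bd$, and keeps only the
vertices $d\in\bd$ of $P$ and $I$, composing the maps between them.

\begin{thm}
Theorems \ref{A}, \ref{B} and \ref{C} hold for every $\bd$, where $\la$ is called
regular if $m_d>0$ for all $d\in\bd$.
\end{thm}
\begin{proof}
The restrictions of $P$ and $I$ are a projective and an injective representation of
the equioriented quiver with $|\bd|$ vertices, and the space of homomorphisms
between them is $\fr_\bd$. So Theorem \ref{A} holds by Remark \ref{rem:dynkin}.

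The polytope $X_{\bd,\la,M}$ is the face of $X_{\la,M}$ on which the coordinates
outside $\Pi_\bd$ vanish. If a sum of nonnegative vectors is supported on $\Pi_\bd$,
then so is each summand. Hence Theorems \ref{thm:dec} and \ref{B} restrict to these
faces.

Define $R_{\bd,\la,M}$ in the same way as $R_{\la,M}$, but allow in $D_0$ only the
variables $z_\al$ with $\al\in\Pi_\bd$. This subspace of $R_{\la,M}$ involves no
other variables, so its leading exponents lie in $S_{\bd,\la,M}$ by Proposition
\ref{prop:lead}. All points of $S_{\bd,\la,M}$ occur, by the restricted Theorem
\ref{thm:dec}. Since $S_{\bd,\la,0}=S_{\la,0}$, the proofs of Lemma \ref{lem:dual},
Theorem \ref{thm:basis} and Corollaries \ref{cor:ring} and \ref{cor:toric} now go
through with $z\in\fr_\bd$.
\end{proof}

\end{document}
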